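\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\title{Failure of the Morse--Smale property for the one-dimensional Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract:}
We show that stable and unstable manifolds of the Cahn--Hilliard equation on an interval need not be transversal, and that the Morse--Smale property is not even generic. For an open set of double-well potentials, masses and lengths there are connecting orbits along which the number of laps increases. On long intervals, tangencies are already produced by $C^1$-small perturbations of the cubic nonlinearity.\par}

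\section{Introduction}

This paper deals with the transversality of stable and unstable manifolds for the Cahn--Hilliard equation on an interval,
\begin{equation}\label{CH}
\left\{
\begin{array}{ll}
u_t=(-u_{xx}+f(u))_{xx}, & 0<x<L,\\[2pt]
u_x=u_{xxx}=0, & x=0,L,
\end{array}\right.
\qquad \frac1L\int_0^Lu\,dx=m .
\end{equation}
Here $f$ is the derivative of a double-well potential, the model case being $f(u)=u^3-u$, and the mass $m$ is conserved. Problem \eqref{CH} is a gradient system. Such a system is called Morse--Smale if its equilibria are hyperbolic and their stable and unstable manifolds meet transversally. This is the property that makes the flow on an attractor structurally stable, see \cite{HMO}.

For scalar second order parabolic equations on an interval, Henry \cite{Henry2} and Angenent \cite{Angenent} proved that transversality is automatic, whatever the nonlinearity. Their argument rests on the decay of the number of zeros, which is not available for fourth order equations. For several equations where automatic transversality fails, the Morse--Smale property still holds for a generic $x$-dependent nonlinearity, see \cite{BP,BR,JR}.

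Much is known about \eqref{CH}. It has an inertial manifold \cite{NST}, its stable equilibria are monotone \cite{CGS}, and for the cubic all equilibria have been counted \cite{GN1}. The works closest to ours are those of Mischaikow \cite{Mi} and of Grinfeld and Novick-Cohen \cite{GN2}, see also \cite{ES}. For the cubic and suitable masses, they show that the flow on the attractor is semiconjugate to the Morse--Smale flow of the Chafee--Infante equation. In that model flow, every connection between nonconstant equilibria lowers the number of laps (intervals of monotonicity), in agreement with the idea of coarsening. These papers use the Conley index, which does not require transversality. As far as we know, it has remained open whether the theorem of Henry and Angenent extends to \eqref{CH}, and whether \eqref{CH} is at least Morse--Smale for generic $(f,L,m)$.

We answer both questions in the negative. For every $N\ge1$ we find an open set of triples $(f,L,m)$ for which an equilibrium $\varphi^-$ with $N$ laps is connected to equilibria with at least $2N$ laps (Theorem \ref{main}). This set contains polynomial double-well potentials. When the equilibria are hyperbolic, the orbit tends to one of them, $\varphi^+$, and the Morse indices satisfy
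$$\ind(\varphi^+)\ge\ind(\varphi^-)+N-2,$$
which excludes transversality if $N\geq2$. We also show that, for large $L$, a tangency can be created by changing the cubic by $O(1/L)$ in the $C^1$ norm (Theorem \ref{main2}). We do not decide the case in which $f$ is exactly the cubic.

Our approach starts from the linear case $f(u)=-\lambda u$, $L=\pi$, where $\cos kx$ grows at the rate $k^2(\lambda-k^2)$. In contrast with second order equations, the order of these rates depends on $\lambda$. We take $f$ linear on long ranges of $|u|$, with different slopes on different ranges. A growing solution crosses the ranges one after another. On each of them it follows a linear problem and lines up with the fastest mode, as in Grant's study of spinodal decomposition \cite{Grant}. The transitions between ranges then act as controls on finitely many coefficients. Going around a crossing of two rates reverses the sign of one coefficient, a phenomenon familiar from conical intersections of eigenvalues \cite{HL}. At the end we extend solutions by reflection, a standard device for Neumann problems \cite{AD}. Nontransversal intersections caused by symmetry were studied by Pol\'a\v cik \cite{Po} for reaction-diffusion equations in higher dimensions.

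The paper is organized as follows.

Section \ref{setting} contains the main results and the notation, and Section \ref{known} the tools that we need.

In Section \ref{indextwo} we construct a monotone equilibrium with a two-dimensional unstable manifold.

In Section \ref{modification} we modify the nonlinearity so that two orbits of this manifold leave in opposite directions.

Theorem \ref{main} is proved in Section \ref{connections} and Theorem \ref{main2} in Section \ref{tangencies}.

The proofs of two perturbation results, Propositions \ref{step} and \ref{step2}, are given in Appendices \ref{appA} and \ref{appB}.

\section{Statement of the problem and main results}\label{setting}

All nonlinearities are $C^\infty$, and the phase space of \eqref{CH} is the set of functions in $H^1(0,L)$ with mean $m$. An equilibrium $\varphi$ solves $-\varphi''+f(\varphi)=\mathrm{const}$ with Neumann conditions. If it is not constant, the zeros of $\varphi'$ are simple, and we say that $\varphi$ has $k$ \emph{laps} if $k-1$ of them lie in $(0,L)$. We write $\ind(\varphi)$ for the number of unstable eigenvalues.

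\begin{teo}\label{main}
Let $I$ be a bounded open interval and assume $f_0'<0$ on $\bar I$. Let $m_0\in I$, $L_0>0$, and let $N\ge1$ be an integer. There exist $\eta>0$ and a function $f_*$, with $f_*=f_0$ outside $I$ and $f_*'<0$ in $I$, such that the following holds whenever
\begin{equation}\label{nbhd}
\|f-f_*\|_{C^1(\bar I)}+|L-L_0|+|m-m_0|<\eta .
\end{equation}
\begin{itemize}
\item[(i)] Problem \eqref{CH} has a bounded solution, defined for all $t\in\R$, which tends to an equilibrium $\varphi^-$ with $N$ laps as $t\to-\infty$, and whose $\omega$-limit set consists of equilibria with at least $2N$ laps.
\item[(ii)] If all equilibria are hyperbolic, this solution tends to an equilibrium $\varphi^+$ with $\ind(\varphi^+)\ge\ind(\varphi^-)+N-2$. For each $f$, all equilibria are hyperbolic for almost every $(L,m)$.
\item[(iii)] If $N\ge2$, problem \eqref{CH} is not Morse--Smale.
\end{itemize}
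\end{teo}

\begin{cor}\label{poly}
Let $|m_0|<1/\sqrt3$ and $L_0>0$. There is a polynomial $f_1$, with exactly three real zeros and two real critical points and with $f_1(\pm\infty)=\pm\infty$, such that \eqref{CH} is not Morse--Smale for any $(f,L,m)$ close to $(f_1,L_0,m_0)$ in $C^1([-1,1])\times\R^2$.
\end{cor}

If $I$ is short, $f_*$ is uniformly close to $f_0$, but the derivatives are not close. The second result deals with $C^1$-small perturbations.

\begin{teo}\label{main2}
Assume $f_0'(m)<0$. There exist $C$ and $L_1$ with the following property. For every $L\ge L_1$ and every neighborhood $I$ of $m$ there is a function $f$, with $f=f_0$ outside $I$ and
$$\|f-f_0\|_{C^1(\R)}\le C/L,$$
for which the constant $m$ is a hyperbolic equilibrium of \eqref{CH} and its unstable manifold meets the stable manifold of another hyperbolic equilibrium nontransversally.
\end{teo}

We will work with the normalized problem
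\begin{equation}\label{N}
u_t=-(u_{xx}+g(u))_{xx},\qquad 0<x<\pi,
\end{equation}
with the same boundary conditions, in $H=\{u\in H^1(0,\pi):\int u=0\}$. Integrals without limits are over $(0,\pi)$. Let $\delta>0$, $\ell=L/N$, and suppose that
\begin{equation}\label{scaling}
g(v)=-\frac{\ell^2}{\pi^2\delta}\big(f(m+\delta v)-f(m)\big)
\end{equation}
on the range of a solution $v$ of \eqref{N}. If we extend $v$ as an even $2\pi$-periodic function of $x$, then
\begin{equation}\label{extension}
u(x,t)=m+\delta\,v\big(\pi x/\ell,\ \pi^4t/\ell^4\big)
\end{equation}
solves \eqref{CH}. This operation multiplies the number of laps by $N$.

We put $e_k=\cos kx$ and $v_k=\frac2\pi\int ve_k$, and use the norms
$$\|v\|=\sum_{k\ge1}|v_k|,\qquad \|v\|_*^2=\sum_{k\ge1}k^{7/2}v_k^2,\qquad |v|_{-1}^2=\frac\pi2\sum_{k\ge1}k^{-2}v_k^2 .$$
On $H$ we have $\sup|v|\le\|v\|\le C\|v\|_{H^1}$ and $\|v\|_{C^1}\le C\|v\|_*$. We split $H=H^o\oplus H^e$, $v=v^o+v^e$, according to whether $k$ is odd or even. Thus $v^o(x)=\frac12(v(x)-v(\pi-x))$. If $g$ is odd, the symmetry $Sv=v^o-v^e=-v(\pi-\cdot)$ maps solutions to solutions, and $H^o$ is invariant.

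We say that $g$ has \emph{final slope} $\lambda$ if $g(0)=0$, $g'=\lambda$ outside a bounded interval, and $\lambda>0$ is not the square of an integer. Then $r(u)=g(u)-\lambda u$ is bounded. The rates $\sigma_k=\sigma_k(\lambda)=k^2(\lambda-k^2)$ satisfy
\begin{equation}\label{cross}
\sigma_k-\sigma_l=(k^2-l^2)(\lambda-k^2-l^2).
\end{equation}

\section{Some known facts and linear estimates}\label{known}

We use the following standard facts, see \cite{Henry1,Hale,HR} and, for the second one, \cite{BF}. They apply to \eqref{CH} as well, after a change of scale.

\begin{itemize}
\item[(F1)] The energy $E(u)=\int(\frac12u_x^2-G(u))$, where $G(u)=\int_0^ug$, is nonincreasing along solutions of \eqref{N}. The $\omega$-limit set of a bounded solution is a nonempty connected set of equilibria.
\item[(F2)] An equilibrium $\varphi$ is hyperbolic if and only if the form $q_\varphi(v)=\int(v_x^2-g'(\varphi)v^2)$ is nondegenerate on $H$. Its index is the index of $q_\varphi$ on $H$.
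\item[(F3)] The local unstable manifold $W^u_{loc}(\varphi)$ of a hyperbolic equilibrium is a graph over a ball of the unstable eigenspace. The equilibrium and the graph persist and vary continuously under $C^1$-small perturbations of $g$.
\item[(F4)] Along an orbit connecting two hyperbolic equilibria $\varphi^-\ne\varphi^+$, the tangent spaces to $W^u(\varphi^-)$ and $W^s(\varphi^+)$ are given by the solutions of the linearized equation that tend to zero as $t\to-\infty$ and $t\to+\infty$, respectively. If the intersection is transversal, then $\ind(\varphi^-)>\ind(\varphi^+)$.
\end{itemize}

The next lemma is also classical, and we include the short proof.

\begin{lem}\label{index}
(i) An equilibrium of \eqref{CH} with $k$ laps has index between $k-1$ and $k+1$.

\noindent(ii) For each $f$ and almost every $(L,m)$, all equilibria of \eqref{CH} are hyperbolic.
\end{lem}

\begin{proof}
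(i) The function $\varphi'$ shows that $0$ is the $k$-th Dirichlet eigenvalue of $-\partial_x^2+f'(\varphi)$. By interlacing, there are $k$ or $k+1$ negative Neumann eigenvalues. The mass constraint lowers this number by at most one.

(ii) The constant $m$ is hyperbolic except for countably many $L$. Let $\varphi(x;a,\mu)$ solve $-\varphi''+f(\varphi)=\mu$, $\varphi(0)=a$, $\varphi'(0)=0$. The set of $(a,\mu,L)$ with $L>0$, $f(a)\ne\mu$ and $\varphi'(L)=0$ is a smooth surface, because $\varphi''(L)\ne0$ on it. Consider on this surface the map $\Psi=(L,L^{-1}\int_0^L\varphi)$. If $\varphi$ is not hyperbolic, there is $v\ne0$ with zero mean and Neumann conditions such that $-v''+f'(\varphi)v$ is a constant $\nu$. Then $v=v(0)\partial_a\varphi+\nu\partial_\mu\varphi$, so $(v(0),\nu,0)$ is a nonzero tangent vector in the kernel of $d\Psi$. We conclude by Sard's theorem.
\end{proof}

Let $F$ be a function that is bounded on bounded time intervals. The equation $v_t=-(v_{xx}+\lambda v+F)_{xx}$ is equivalent to
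\begin{equation}\label{duhamel}
v_k(t)=e^{\sigma_kt}v_k(0)+k^2\int_0^te^{\sigma_k(t-s)}F_k(s)\,ds,\qquad k\ge1 .
\end{equation}

\begin{lem}\label{linear}
For a set $K$ of positive integers, let $D(t)=\sum_{k\in K}(v_k(t)-e^{\sigma_kt}v_k(0))e_k$.

\noindent(i) If $\omega>\sup_K\sigma_k$, then
$$\|D(t)\|\le e^{\omega t}\Big(\sum_{k\in K}\frac{k^2}{\omega-\sigma_k}\Big)\sup_{0\le s\le t}e^{-\omega s}\|F(s)\|_{L^1}.$$
(ii) If $\sup_K\sigma_k\le-a<0$, then $\|D(t)\|_*\le C\sup_{0\le s\le t}\|F(s)\|_{L^2}$, where $C$ depends only on $a$ and on an upper bound for $\lambda$.
\end{lem}

\begin{proof}
Both follow from \eqref{duhamel}. For (i) use $|F_k|\le\|F\|_{L^1}$. For (ii) use $\sup_Kk^{15/4}e^{\sigma_kt}\le Ct^{-15/16}e^{-at/2}$.
\end{proof}

When $g$ has a final slope, the growth of a solution is described by finitely many numbers.

\begin{lem}\label{coef}
Let $g$ have final slope $\lambda$, and let $u$ solve \eqref{N} with $u(0)=p\in H$.

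\noindent(i) For $k^2<\lambda$ the limit
\begin{equation}\label{ck}
c_k(p)=\lim_{t\to\infty}e^{-\sigma_kt}u_k(t)=p_k+k^2\int_0^\infty e^{-\sigma_kt}\,r(u(t))_k\,dt
\end{equation}
exists, and $\|u(t)-\sum_{k^2<\lambda}c_k(p)e^{\sigma_kt}e_k\|_*$ is bounded for $t\ge1$.

\noindent(ii) The number $c_k(p)$ is jointly continuous in $p\in H$ and in $g$, where $g$ ranges over the functions of final slope $\lambda$ with the uniform distance.

\noindent(iii) If $u$ is defined and bounded for all $t\in\R$, then $\|u(t)\|\le C_\lambda\sup|r|$, with $C_\lambda=2\sum_k|\lambda-k^2|^{-1}$.
\end{lem}

\begin{proof}
Apply \eqref{duhamel} with $F=r(u)$, so that $|F_k|\le2\sup|r|$. This gives \eqref{ck} and $|u_k-c_ke^{\sigma_kt}|\le2k^2\sigma_k^{-1}\sup|r|$. The modes with $k^2>\lambda$ are controlled by Lemma \ref{linear}(ii). Part (ii) follows from \eqref{ck} and continuous dependence on bounded time intervals. For (iii), integrate the equation for $u_k$ from $-\infty$ if $\sigma_k<0$ and from $+\infty$ if $\sigma_k>0$.
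\end{proof}

Finally, we need the identity behind the cone conditions of inertial manifold theory, see \cite{MS}. Let $w$ solve $w_t=-(w_{xx}+bw+\zeta)_{xx}$, with $b$ and $\zeta$ bounded. Write $w=w_-+w_+$, where $w_-$ collects a fixed finite set of Fourier modes, and put $Q=|w_-|_{-1}^2-|w_+|_{-1}^2$. On differentiating, the two terms $\int bw_-w_+$ cancel, and we get
\begin{equation}\label{cone}
\frac12Q'=\int\big(bw_-^2-(\partial_xw_-)^2\big)+\int\big((\partial_xw_+)^2-bw_+^2\big)+\int\zeta\,(w_--w_+).
\end{equation}

\section{A monotone equilibrium of index two}\label{indextwo}

Let $\G$ be the set of functions $g$ that have a final slope and satisfy
$$0<g'(u)<11\ \text{ for all }u,\qquad g'(u)>2\ \text{ for }|u|\ge2 .$$
The energy of monotone equilibria is bounded below on the whole class.

\begin{lem}\label{monotone}
There is $E_0>0$ such that $E(\varphi)\ge-E_0$ for every $g\in\G$ and every monotone equilibrium $\varphi\in H$ of \eqref{N}, including $\varphi=0$.
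\end{lem}

\begin{proof}
The function $v=|\varphi'|$ satisfies $-v''=g'(\varphi)v$ and vanishes at $0$ and $\pi$. Hence $\int(g'(\varphi)-1)v\sin x=0$. Since $g'-1\ge1$ where $|u|\ge2$, and $g'-1\ge-1$ elsewhere,
$$\int v\sin x\le2\int_{\{|\varphi|<2\}}|\varphi'|\le8 .$$
As $v$ is concave, $v(x)\ge\pi^{-1}\min(x,\pi-x)\max v$. So $\max v\le4\pi$ and $|\varphi|\le4\pi^2$. It remains to use $G(u)\le\frac{11}2u^2$.
\end{proof}

\begin{lem}\label{X}
There is an odd $g^0\in\G$, convex on $[0,\infty)$ and with final slope less than $9$, for which the following holds.

\noindent(i) There is a decreasing hyperbolic equilibrium $X\in H^o$ of index $2$, with one unstable direction in $H^o$ and one in $H^e$.

\noindent(ii) There is a solution $u^0(t)\in H^o$ with $u^0(t)\to X$ as $t\to-\infty$ and $E(u^0(t))\to-\infty$ as $t\to+\infty$.
\end{lem}

\begin{proof}
For small $\delta>0$ let $g_\delta$ be odd, with $g_\delta'$ nondecreasing on $[0,\infty)$, equal to $\delta$ on $[0,1-\delta]$ and to $9-\delta$ on $[1+\delta,\infty)$. We will take $g^0=g_\delta$.

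(i) By antisymmetry, an equilibrium in $H^o$ satisfies $-\varphi''=g_\delta(\varphi)$, $\varphi'(0)=0$ and $\varphi(\pi/2)=0$. The solution of this equation with $\varphi(0)=a>0$, $\varphi'(0)=0$ vanishes at the odd multiples of
$$\tau_\delta(a)=\int_0^1\Big(2\int_s^1\frac{g_\delta(ay)}{ay}\,y\,dy\Big)^{-1/2}ds .$$
The quotient $g_\delta(u)/u$ is less than $9$, nondecreasing for $u>0$, and strictly increasing for $u\geq1+\delta$. So $\tau_\delta>\pi/6$, and $\tau_\delta$ is nonincreasing, and strictly decreasing for $a\ge1+\delta$.

As $\delta\to0$, $g_\delta(u)$ tends locally uniformly to $9(u-1)_+$ for $u\geq0$. For $a>1$ the limiting solution is $1+(a-1)\cos3x$ up to $x=\pi/6$, and it is linear from there to its first zero. Therefore
$$\tau_\delta(a)\to\frac\pi6+\frac1{3(a-1)} .$$
For small $\delta$ the equation $\tau_\delta(a)=\pi/2$ has a unique root, which tends to $1+1/\pi$. It gives a decreasing equilibrium $X$. Since $3\tau_\delta>\pi/2$, the only equilibria in $H^o$ are $0$ and $\pm X$.

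The spaces $H^o$ and $H^e$ are orthogonal for $q_X$. As $g'_\delta\le9-\delta$, this form is positive definite on the hyperplanes $H^o\cap\{v_1=0\}$ and $H^e\cap\{v_2=0\}$. By convexity,
$$q_X(X)=\int\big(g_\delta(X)X-g_\delta'(X)X^2\big)<0.$$
Moreover, as $\delta\to0$,
$$q_X(e_2)\to2\pi-18\int_0^{\pi/6}\cos^22x\,dx=\frac\pi2-\frac{9\sqrt3}8<0 .$$
A form that is positive definite on a hyperplane and has a negative direction is nondegenerate of index one. This proves (i).

(ii) The energy is convex on $H^o\cap\{u_1=X_1\}$, so $E\ge E(X)$ there. The unstable eigenvector in $H^o$ is a negative direction of $q_X$, so its first coefficient is not zero. Let $u^0$ be the branch of the unstable manifold in $H^o$ that starts with $u^0_1>X_1$. Since $E(u^0)<E(X)$, we have $u_1^0>X_1>0$ for all times. No equilibrium in $H^o$ can then belong to the $\omega$-limit set, so $u^0$ is unbounded. By Lemma \ref{coef}, $u^0=c_1e^{\sigma_1t}e_1+O(1)$ in $H^1$ with $c_1\neq0$. Hence $E(u^0)=-\frac\pi4\sigma_1c_1^2e^{2\sigma_1t}+O(e^{\sigma_1t})$.
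\end{proof}

We now raise the final slope to slightly more than $10$, the value at which $\sigma_1$ and $\sigma_3$ cross.

\begin{prop}\label{path}
Let $0<\eps\le1/20$. There exist $g^1\in\G$ with final slope $10+\eps$, equal to $g^0$ near the range of $X$, a time $T>0$ and a continuous path $\gamma:[-1,1]\to W^u_{loc}(X)$ such that, for $g=g^1$:

\noindent(a) the solution starting at any point of $\gamma$ has energy less than $-E_0$ at time $T$;

\noindent(b) the end points $p^\pm=\gamma(\pm1)$ satisfy
$$c_2(p^+)=-c_2(p^-)\ne0,\qquad (c_1,c_3)(p^+)=(c_1,c_3)(p^-)\ne(0,0).$$
\end{prop}

\begin{proof}
Choose $t_1$ with $E(u^0(t_1))<-E_0$, and $R>2+\sup_{t\le t_1}\|u^0(t)\|$. Let $g^1$ be odd, convex on $[0,\infty)$, equal to $g^0$ on $[-R,R]$, and of final slope $10+\eps$. Take $t_0<t_1$ with $p^0=u^0(t_0)\in W^u_{loc}(X)$, and put $T=t_1-t_0$.

By convexity, every equilibrium in $H^o$ has $E(\varphi)=\int(\frac12\varphi g^1(\varphi)-G(\varphi))\ge0$. So the solution starting at $p^0$ is unbounded, and $(c_1,c_3)(p^0)\ne(0,0)$.

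We may take $W^u_{loc}(X)$ invariant under $S$. It is a graph over a plane that is not contained in $H^o$. Hence it contains arbitrarily short paths $\gamma:[0,1]\to W^u_{loc}(X)$ with $\gamma(0)=p^0$ and $\gamma(1)\notin H^o$. Put $\gamma(-s)=S\gamma(s)$. If the path is short, continuity and symmetry give all the assertions except $c_2(p^+)\ne0$.

Let $u(t)$, $t\in\R$, be the solution through $p^+$ that comes from $X$. The function $w=u^e=\frac12(u-Su)$ solves $w_t=-(w_{xx}+bw)_{xx}$, with
$$b=\frac12\int_{-1}^1(g^1)'(u^o+\theta u^e)\,d\theta\in(0,11).$$
We apply \eqref{cone} with $w_-=w_2e_2$. As $w_+$ contains only modes $k\ge4$,
$$\tfrac12Q'\ge-16|w_-|_{-1}^2+80|w_+|_{-1}^2=-48Q+32|w|_{-1}^2 .$$
Thus $e^{96t}Q$ is nondecreasing and tends to $0$ as $t\to-\infty$. Since $w(0)\ne0$, we get $Q>0$ for $t\ge0$.

Suppose that $c_2(p^+)=0$. Then $w$ is bounded, while $|u^o(x,t)|\to\infty$ for all but finitely many $x$. So $b\to10+\eps$ almost everywhere, and $\int bw_-^2\ge9\int w_-^2$ for large $t$. Now \eqref{cone} gives $\frac12Q'\ge20|w_-|_{-1}^2\ge20Q$ for large $t$. Hence $Q\to\infty$, which contradicts the boundedness of $w$.
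\end{proof}

Let $R_1$ exceed the sup norm of all functions in the neighborhood of $X$ that defines $W^u_{loc}(X)$, and of all solutions in (a) for $0\le t\le T$. Changing $g^1$ outside $[-R_1,R_1]$ does not affect $X$, $W^u_{loc}(X)$ or property (a).

\section{Modification of the nonlinear term}\label{modification}

By a \emph{profile} we mean a smooth function $h$ that vanishes on $[-2,2]$ and whose derivative equals a constant $\beta=\beta(h)$ outside a bounded interval. We modify nonlinearities by the rule
$$g_{h,R}(u)=g(u)+R\,h(u/R).$$
The number $R$ will always be so large that $g'$ is constant outside $[-R,R]$. A tilde marks the solutions, rates and coefficients of the modified problem. Define
$$J_\pm(h)=\int_0^\infty\!\!\int_0^\pi h'(\pm e^t\cos2x)\cos x\cos3x\,dx\,dt .$$
The inner integral does not change if $h'$ is replaced by $h'-\beta$, so it is $O(e^{-t})$.

The following result says that a small modification transfers the leading odd mode to the other unstable odd mode, with a sign that we can compute.

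\begin{prop}\label{step}
Let $h$ be a profile with $\beta\in\{0,-2\}$ and $J_+(h)J_-(h)\ne0$. There is $\eps_0\in(0,1/20]$, depending only on $h$, with the following property. Let $0<\eps\le\eps_0$, let $g$ have final slope $10+\eps$, and let $p\in H$ satisfy $c_2\ne0$ and $(c_1,c_3)\ne(0,0)$. Put $\varsigma=\sign c_2$, and
$$(i,j)=(3,1)\ \text{ if }c_3\ne0,\qquad (i,j)=(1,3)\ \text{ if }c_3=0 .$$
Then, for all large $R$, the coefficients of $p$ for $\tilde g=g_{\eps h,R}$ satisfy
$$\sign\tilde c_2=\varsigma,\qquad \sign\tilde c_j=\sign\big(c_i\,J_\varsigma(h)\big).$$
\end{prop}

The proof is given in Appendix \ref{appA}.

We fix two profiles for the rest of the paper. The profile $h_1$ is even and not identically zero, with $\beta=0$ and $h_1'\ge0$ on $(0,\infty)$. The profile $h_2$ is odd, with $\beta=-2$ and $h_2'$ nonincreasing on $(0,\infty)$.

\begin{lem}\label{J}
We have $J_+(h_1)=-J_-(h_1)>0$ and $J_+(h_2)=J_-(h_2)<0$.
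\end{lem}

\begin{proof}
Write $2\cos x\cos3x=\cos2x+\cos4x$. Since $h_1'$ is odd, only $\cos2x$ contributes to $J_\pm(h_1)$, and $h_1'(e^ty)y\ge0$ for all $y$. Since $h_2'$ is even, only $\cos4x$ contributes to $J_\pm(h_2)$, and the inner integral equals
$$2\int_0^{\pi/8}\big(h_2'(e^t\cos2x)-h_2'(e^t\sin2x)\big)\cos4x\,dx\le0 .$$
In both cases the inner integral is nonzero for large $t$.
\end{proof}

Below the value $10$ the final slope can be lowered without changing the sign of $c_1$.

\begin{lem}\label{ramp}
Let $g\in\G$ have final slope $\lambda<10$, and let $c_1(p)\ne0$. Let $\tilde\lambda\in[3,\lambda)\setminus\{4,9\}$ satisfy $10-\tilde\lambda<9(10-\lambda)$, and put $h=\frac12(\lambda-\tilde\lambda)h_2$. For all large $R$, the function $\tilde g=g_{h,R}$ belongs to $\G$, has final slope $\tilde\lambda$, and $\sign\tilde c_1(p)=\sign c_1(p)$.
\end{lem}

\begin{proof}
The first two assertions are clear. Write $\tilde g(u)=[\lambda u+Rh(u/R)]+r(u)$. The derivative of the bracket lies in $[\tilde\lambda,\lambda]$. So $w=\tilde u^o$ solves $w_t=-(w_{xx}+bw+\zeta)_{xx}$ with $\tilde\lambda\le b\le\lambda$ and $|\zeta|\le\sup|r|$.

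The hypothesis means that $9(\lambda-9)<\tilde\lambda-1$. Choose $\kappa,\nu>0$ with
$$9(\lambda+\kappa-9)\le\nu\le\tilde\lambda-1-\kappa.$$
Then $k^2-\lambda\ge\kappa-\nu k^{-2}$ for all odd $k\ge3$. Identity \eqref{cone} with $w_-=w_1e_1$ gives
$$\tfrac12Q'\ge\nu Q+\kappa\|w\|_{L^2}^2-\|\zeta\|_{L^2}\|w\|_{L^2}\ge\nu Q-C_1,$$
where $C_1=\pi\sup|r|^2/(4\kappa)$ does not depend on $R$.

Along the unmodified solution $u$ we have $Q\to\infty$, because $c_1\ne0$ and $\sigma_1>\sigma_3$. Choose $t_1$ with $Q(t_1)>C_1/\nu$ and $\sign u_1(t_1)=\sign c_1$. If $R$ is large, then $\tilde u=u$ on $[0,t_1]$. After $t_1$ the function $Q$ increases to infinity along $\tilde u$. So $\tilde u_1$ keeps its sign and is unbounded, and Lemma \ref{coef} gives the result.
\end{proof}

\begin{prop}\label{gstar}
If $\eps$ is small, there is $g_*\in\G$ with final slope $3$, equal to $g^1$ on $[-R_1,R_1]$, for which $c_1(p^+)\,c_1(p^-)<0$.
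\end{prop}

\begin{proof}
By Lemma \ref{J} we can fix $A$ so large that $h_3=h_2+Ah_1$ satisfies $J_+(h_3)>0>J_-(h_3)$. Choose $\eps$ so small that Proposition \ref{step} applies to $h_1,h_2,h_3$, and that $\eps(1+\sup|h_l'|)<1$ for $l=1,2,3$. The last condition keeps the modified functions in $\G$. Take $g^1$ and $p^\pm$ from Proposition \ref{path}. In each step below, $R\geq R_1$ is chosen large enough for both points.

If $c_3(p^\pm)\ne0$, we modify with $\eps h_3$. The two points have the same $c_3$ and opposite $\varsigma$, so the new coefficients $c_1(p^\pm)$ have opposite signs.

If $c_3(p^\pm)=0$, we first modify with $\eps h_1$. The final slope is still $10+\eps$, and the new coefficients $c_3(p^\pm)$ have opposite signs. We then modify with $\eps h_2$. Since $J_+(h_2)=J_-(h_2)$, the new coefficients $c_1(p^\pm)$ have opposite signs.

In both cases the final slope is now $10-\eps$. Finitely many applications of Lemma \ref{ramp} bring it down to $3$.
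\end{proof}

\section{Connections that increase the number of laps}\label{connections}

We first obtain the connecting orbit for the normalized problem. Put $B=C_3\,(1+\sup|g_*(u)-3u|)$, with $C_3$ from Lemma \ref{coef}(iii).

\begin{prop}\label{robust}
Let $g(0)=0$ and let $g$ be sufficiently close to $g_*$ in $C^1([-B-1,B+1])$. Then \eqref{N} has a solution, defined and bounded in $H$ for all $t\in\R$, with $|u|\le B$. It tends to an equilibrium with one lap as $t\to-\infty$, and its $\omega$-limit set consists of equilibria with at least two laps.
\end{prop}

\begin{proof}
Let $\chi$ be a fixed cut-off function, equal to $1$ on $[-B,B]$ and supported in $(-B-1,B+1)$. The function $\hat g=g_*+\chi\,(g-g_*)$ is close to $g_*$ in $C^1(\R)$, belongs to $\G$ and has final slope $3$. We work with $\hat g$.

By (F3) there is a hyperbolic equilibrium $\hat X$ near $X$, and a path $\hat\gamma$ in $W^u_{loc}(\hat X)$ uniformly close to $\gamma$. The equation shows that $\hat X$ is $C^2$-close to $X$. Since $X'<0$ in $(0,\pi)$ and $X''\neq0$ at the end points, $\hat X$ has one lap. Property (a) of Proposition \ref{path} persists for $\hat\gamma$.

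By Lemma \ref{coef}(ii) and Proposition \ref{gstar}, the continuous function $s\mapsto c_1(\hat\gamma(s))$ changes sign, so it vanishes at some $s_0$. Let $u$ be the solution through $\hat\gamma(s_0)$ that comes from $\hat X$. For $\lambda=3$ the only mode with $k^2<\lambda$ is $k=1$. Hence $u$ is bounded on $\R$, and $|u|\le B$ by Lemma \ref{coef}(iii). In particular, $u$ also solves the equation with nonlinearity $g$.

The $\omega$-limit set of $u$ consists of equilibria with energy less than $-E_0$. By Lemma \ref{monotone}, none of them is monotone or constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For small $\delta>0$ define
$$f_*(m_0+\delta v)=f_0(m_0)-\Big(\frac{N\pi}{L_0}\Big)^2\delta\,g_*(v),\qquad|v|\le B+2 .$$
This function has negative derivative. As $\delta\to0$, its domain shrinks to $m_0$ and its values tend to $f_0(m_0)$. So for small $\delta$ it extends to a smooth function with $f_*'<0$ in $I$ and $f_*=f_0$ outside $I$. We fix such a $\delta$.

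If $\eta$ is small and \eqref{nbhd} holds, the function $g$ defined by \eqref{scaling} satisfies the hypothesis of Proposition \ref{robust}. Formula \eqref{extension} then gives (i).

If all equilibria are hyperbolic, they are isolated, and the $\omega$-limit set is a single point $\varphi^+$. By Lemma \ref{index}(i),
$$\ind(\varphi^-)\le N+1,\qquad\ind(\varphi^+)\ge2N-1 .$$
Together with Lemma \ref{index}(ii), this proves (ii). Part (iii) follows from (ii) and (F4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
Apply Theorem \ref{main} with $f_0=u^3-u$, $N=2$ and $\bar I\subset(-1/\sqrt3,1/\sqrt3)$. Then $f_*'=(3u^2-1)P$ with $P$ smooth and positive. Approximate $P$ uniformly on $[-1,1]$ by $P_1^2+\kappa$, where $P_1$ is a polynomial and $\kappa>0$. Define $f_1$ by $f_1'=(3u^2-1)(P_1^2+\kappa)$ and $f_1(0)=f_*(0)$. If the approximation is good, then $\|f_1-f_*\|_{C^1(\bar I)}<\eta$ and $f_1(-1/\sqrt3)>0>f_1(1/\sqrt3)$. The corollary follows.
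\end{proof}

\section{Tangencies for small perturbations}\label{tangencies}

To prove Theorem \ref{main2} we use the crossing of $\sigma_1$ and $\sigma_{n+1}$ for a large $n$. It can be reached with a relative change of slope of order $1/n$. Fix $n\ge500$ and put
$$\lambda_*=(n+1)^2+1,\qquad\lambda_0=\lambda_*-2=n^2+2n,\qquad\Lambda=[\lambda_0,\lambda_0+3]\setminus\{\lambda_*-1,\lambda_*\}.$$
Let $Y\subset H$ be the closed span of the $e_k$ with $n\mid k$, and $Z$ that of the $e_k$ with $k\equiv\pm1\pmod n$. The space $Y$ is invariant for \eqref{N}. The linearization along a solution in $Y$ preserves $Y$, $Z$ and the closed span of the remaining modes.

Let $\G_n$ be the set of functions $g$ with a final slope such that
$$g(u)=\lambda_0u\ \text{ for }|u|\le1,\qquad n^2-1\le g'\le\lambda_0+3 .$$
For $g\in\G_n$ the equilibrium $0$ is hyperbolic, and its unstable modes in $Z$ are $e_1$ and $e_{n-1}$. In this section $u(t)\in Y$ is the solution of \eqref{N}, and $v(t),w(t)\in Z$ are the solutions of the linearized equation along $u$, given for $t\le0$ by
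$$u=e^{\sigma_n(\lambda_0)t}e_n,\qquad v=e^{\sigma_{n-1}(\lambda_0)t}e_{n-1},\qquad w=e^{\sigma_1(\lambda_0)t}e_1 .$$
The vectors $v(t)$ and $w(t)$ span the part in $Z$ of the tangent space to $W^u(0)$ at $u(t)$.

\begin{lem}\label{base}
Let $g\in\G_n$. Then $u_n>0$ and $\|u-u_ne_n\|\le u_n/20$ for all $t$. If moreover $g'\ge\lambda_0$ on $[-R,R]$, then $u_n'\ge u_n$ whenever $u_n\le R/2$.
\end{lem}

\begin{proof}
We use \eqref{duhamel} with $\lambda=n^2$ and $F=g(u)-n^2u$. Then $|F_k|\le6n\|u\|$ and $u_n'=n^2F_n$. Suppose that the first two inequalities hold on $[0,t)$. There $|u_n'|\le7n^3u_n$. So $u_n(t)>0$, and $\|u(s)\|\le2e^{n^4(t-s)}u_n(t)$ for $0\leq s\le t$. For $k\ge2n$ we have $\sigma_k(n^2)+n^4\le-k^4/2$. Hence
$$\|u(t)-u_n(t)e_n\|\le24n\,u_n(t)\sum_{l\ge2}(ln)^{-2}\le\frac{24}n\,u_n(t)<\frac{u_n(t)}{20},$$
and the inequalities continue beyond $t$.

If $u_n\le R/2$, then $|u|\le R$, and $F=(2n+\vartheta)u$ with $0\le\vartheta(x,t)\le3$. So $F_n\ge2nu_n-6\|u\|\ge u_n$.
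\end{proof}

We follow the plane spanned by $v$ and $w$ through the array
$$\Omega_{kl}=v_kw_l-v_lw_k,\qquad\|\Omega\|=\sum_{k,l}|\Omega_{kl}| .$$
Let $\Omega^i$ be the array of the pair $(e_{n-1},e_i)$. For $\lambda\in\Lambda$ the largest rate in $Z$ is $\sigma_{n-1}$. By \eqref{cross}, the second largest is $\sigma_i>0$, where $i=1$ if $\lambda<\lambda_*$ and $i=n+1$ if $\lambda>\lambda_*$. We say that a function $g$ with final slope $\lambda\in\Lambda$ \emph{has a sign} if
\begin{equation}\label{sign}
e^{-(\sigma_{n-1}+\sigma_i)t}\,\Omega(t)\to d\,\Omega^i\quad\text{as }t\to\infty,\qquad d\ne0,
\end{equation}
and its sign is then the sign of $d$. For a profile $h$ put
$$J_n(h)=\int_0^\infty\!\!\int_0^\pi h'(e^t\cos nx)\cos x\,\cos(n+1)x\,dx\,dt .$$
In $2\cos x\cos(n+1)x=\cos nx+\cos(n+2)x$ only the first term contributes. Hence $J_n(h_1)>0$ and $J_n(h_2)=0$.

\begin{prop}\label{step2}
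Let $h$ be a profile. There is $\eps_0>0$, depending only on $n$ and $h$, with the following property. Let $0<\eps\le\eps_0$, and let $g\in\G_n$ satisfy $g'\ge\lambda_0$ and have a sign. Assume that its final slope $\lambda$ and $\tilde\lambda=\lambda+\eps\beta$ belong to $\Lambda$. Then for all large $R$:

\noindent(i) if $\lambda$ and $\tilde\lambda$ lie on the same side of $\lambda_*$, then $g_{\eps h,R}$ has the sign of $g$;

\noindent(ii) if they lie on opposite sides and $J_n(h)\ne0$, then $g_{\eps h,R}$ has the sign of $g$ multiplied by $\sign J_n(h)$.
\end{prop}

The proof is given in Appendix \ref{appB}.

We now build a family $g_\theta$, $\theta\in[-1,1]$. Let $\eps=2/(2M+1)$, with $M$ a large integer. Start from $g(u)=\lambda_0u$, which has sign $+1$, and make the following modifications:
\begin{itemize}
\item $2M$ modifications with $-\frac\eps2h_2$, reaching the slope $\lambda_*-\eps$;
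\item one with $\eps(h_1-h_2)$, reaching $\lambda_*+\eps$;
\item one with $\eps(\theta h_1+h_2)$, returning to $\lambda_*-\eps$;
\item $2M$ with $\frac\eps2h_2$, returning to $\lambda_0$.
\end{itemize}
All the slopes belong to $\Lambda$. At each step we use the same $R$ for all $\theta$, large enough for Proposition \ref{step2} to apply when $\theta=\pm1$. The resulting functions $g_\theta\in\G_n$ depend affinely on $\theta$. They satisfy $g_\theta'\ge\lambda_0$, with equality outside some interval $[-R_0,R_0]$, $R_0\geq1$. The function $g_{\pm1}$ has sign $\pm1$.

A last modification stops the growth of $u$. Let $h_4=(n+\frac12)h_2$ and, for $R>40R_0$,
$$\hat g_\theta=(g_\theta)_{h_4,R}\in\G_n .$$
Its final slope is $n^2-1$. Moreover $\hat g_\theta'\ge\lambda_0$ on $[-R,R]$, and $\hat g_\theta'\le\lambda_0$ outside $[-R_0,R_0]$.

\begin{lem}\label{target}
If $R$ is large then, for $g=\hat g_\theta$ and every $\theta\in[-1,1]$, the solution $u$ tends to a hyperbolic equilibrium $\varphi\neq0$ with exactly two unstable directions in $Z$.
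\end{lem}

\begin{proof}
All modes in $Y$ are stable for the slope $n^2-1$, so $u$ is bounded. Let $\varphi$ be in its $\omega$-limit set. Lemmas \ref{base} and \ref{coef}(iii) give $\varphi_n\ge R/2$ and $\|\varphi\|\le CR$. It is enough to prove that $q_\varphi$ is nondegenerate and has index $2$ on $Z$.

Put $\bar g(s)=\lambda_0s+h_4(s)$, so that $\hat g_\theta(Rs)/R=\bar g(s)+O(1/R)$. Consider any sequence of such equilibria with $R\to\infty$. Along a subsequence, $\varphi/R$ converges in $C^1$ to an equilibrium $\Phi\in Y\setminus\{0\}$ for $\bar g$. As $\Phi$ has finitely many zeros, $\hat g_\theta'(\varphi)\to\bar g'(\Phi)$ in $L^1$. So the forms converge in norm, and it suffices to study $q(z)=\int(z_x^2-\bar g'(\Phi)z^2)$.

We have $(n-1)^2<n^2-1\le\bar g'\le\lambda_0<(n+1)^2$. Hence $q$ is negative definite on the modes $k<n$ and positive definite on the modes $k>n$. It is therefore nondegenerate on the orthogonal complement of $Y$, and has index $2$ on $Z$.

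It remains to see that $q>0$ on $Y$. The energy is strictly convex on $\{z\in Y:z_n=\Phi_n\}$. Both $\Phi$ and $-\Phi(\pi/n-\cdot)$ are critical points there, so they coincide. Thus $\Phi$ lies in the closed span $Y_1$ of $e_n,e_{3n},\dots$, and $-\Phi''=V\Phi$ with $V=\bar g(\Phi)/\Phi\le\lambda_0$. The space $Y_1$ is $q$-orthogonal to $e_{2n},e_{4n},\dots$, on whose span $q$ is positive. On $Y_1$, the form $\int(z_x^2-Vz^2)$ is positive definite when $z_n=0$ and has $\Phi$ in its kernel. So it is nonnegative and vanishes only on multiples of $\Phi$. Finally, $\bar g'(\Phi)\le V$ because $\bar g$ is odd and concave on $[0,\infty)$. Equality everywhere would give $-\Phi''=\lambda_0\Phi$, which is impossible. Hence $q>0$ on $Y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first find a tangency for $\hat g_\theta$. By Lemma \ref{base}, $u_n\ge20R_0$ for $t\ge t_0=\log(20R_0)$. For such $t$, the coefficient $b=\hat g_\theta'(u)$ exceeds $\lambda_0$ only where $|\cos nx|\le1/10$. This set has measure less than $1/4$.

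Let $z(t)\in Z$ solve the linearized equation, and put $z_-=z_1e_1+z_{n-1}e_{n-1}$. Let $P=\sum(k^2-\lambda_0)z_k^2$, summed over the modes $k\ge n+1$ of $Z$. Over the same modes $\sum(k^2-\lambda_0)^{-1}\le2$, so $\sup z_+^2\le2P$. Therefore
$$\int\big((\partial_xz_+)^2-bz_+^2\big)\ge\frac\pi2P-3\cdot\frac14\cdot2P=\frac{\pi-3}2P .$$
Since also $b\ge n^2-1$, identity \eqref{cone} gives, for some $\kappa>0$,
\begin{equation}\label{mono}
Q'\ge\kappa\|z\|_{L^2}^2,\qquad t\ge t_0 .
\end{equation}

Let $\Theta_\pm$ be the set of $\theta\in[-1,1]$ for which there is $t\ge t_0$ such that the form $(a_1,a_2)\mapsto Q(a_1v(t)+a_2w(t))$ is positive definite and $\pm\Omega_{n-1,1}(t)>0$. These sets are open. They are disjoint: by \eqref{mono} the form stays positive definite at later times, and then $\Omega_{n-1,1}$ cannot vanish.

For $g_{\pm1}$, relation \eqref{sign} holds with $i=1$. The vectors $\sum_k\Omega_{k,1}e_k$ and $\sum_l\Omega_{n-1,l}e_l$ are combinations of $v$ and $w$. Divided by $\Omega_{n-1,1}$, they tend to $e_{n-1}$ and $e_1$. So the defining condition of $\Theta_\pm$ holds for $g_{\pm1}$ at some finite time. If $R$ is large, the last modification has no effect up to that time. Hence $\pm1\in\Theta_\pm$.

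By connectedness, some $\theta$ belongs to neither set. For this $\theta$ and each $t\ge t_0$, the unit vectors $(a_1,a_2)$ with $Q(a_1v(t)+a_2w(t))\le0$ form a nonempty compact set. These sets decrease with $t$, so they have a common point. The corresponding solution $z=a_1v+a_2w$ satisfies $\int_{t_0}^\infty\|z\|_{L^2}^2\,dt<\infty$, by \eqref{mono}. Parabolic smoothing gives $z(t)\to0$ in $H$, so $z$ is tangent to $W^s(\varphi)$.

By Lemma \ref{target}, the part in $Z$ of the tangent space to $W^s(\varphi)$ has codimension two in $Z$. The part in $Z$ of the tangent space to $W^u(0)$ is spanned by $z$ and one more vector. These two spaces do not span $Z$, so the intersection along $u$ is not transversal.

We now return to \eqref{CH}. Let $\lambda_L=-f_0'(m)L^2/\pi^2$ and $n=\lfloor\sqrt{\lambda_L}\rfloor$, with $L$ so large that $n\ge500$. The function $g=\hat g_\theta$ just found satisfies $|g'-\lambda_L|\le3n$. Let $B_1=1+\sup|u|$ and
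$$\psi(s)=f_0(m)-f_0(m+s)-\frac{\pi^2}{L^2}\,\delta\,g(s/\delta).$$
Then $\psi(0)=0$. For small $\delta$ we have $|\psi'|\le4\pi^2n/L^2\le C/L$ on $|s|\le2\delta B_1$. Take a fixed cut-off function $\chi$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, and set
$$f(m+s)=f_0(m+s)+\chi\big(s/(\delta B_1)\big)\psi(s).$$
For small $\delta$ we get $f=f_0$ outside $I$ and $\|f-f_0\|_{C^1}\le C/L$. Relation \eqref{scaling} holds on $[-B_1,B_1]$ with $N=1$. So \eqref{extension} carries the two equilibria and their nontransversal connection to \eqref{CH}.
\end{proof}

\appendix

\section{Appendix: Proof of Proposition \ref{step}}\label{appA}

In this appendix $C$ denotes constants that depend only on $h$. The number $R$ is large, depending on $g$, $p$, $h$ and $\eps$. Let $\lambda=10+\eps$ and $\tilde\lambda=\lambda+\eps\beta$. Since $|\tilde\lambda-10|\le1/20$,
$$8<\tilde\sigma_1,\tilde\sigma_3<9.5,\qquad\tilde\sigma_2>23,\qquad\tilde\sigma_k<0\ \text{ for }k\ge4 .$$
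The function $h_0(s)=h(s)-\beta s$ is bounded, $h_0'$ has compact support, and
\begin{equation}\label{split}
\tilde g(u)=\tilde\lambda u+\eps R\,h_0(u/R)+r(u),\qquad r(u)=g(u)-\lambda u .
\end{equation}

Define $t_R$ by $|c_2|e^{\sigma_2t_R}=R$. By Lemma \ref{coef}, $|u|\le2R$ on $[0,t_R]$, so $\tilde u=u$ there. For $t\ge0$ put
$$U(t)=\frac{\tilde u(t_R+t)}R,\qquad z(t)=\frac{\tilde u^o(t_R+t)}{c_ie^{\sigma_it_R}} .$$
We have $\sigma_2>\sigma_3>\sigma_1>0$. By the choice of $i$, it follows that $U(0)\to\varsigma e_2$ and $z(0)\to e_i$ as $R\to\infty$. We may assume that both differences have norm $\|\cdot\|$ at most $\eps^2$.

\medskip\noindent\emph{The rescaled solution.} The function $U$ satisfies \eqref{duhamel} with the rates $\tilde\sigma_k$ and $F=\eps h_0(U)+R^{-1}r(RU)$, so $|F|\le C\eps$. We use \eqref{duhamel} for $k=2$, and Lemma \ref{linear}(i) with $\omega=10$ for the other modes. This gives
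\begin{equation}\label{U}
|e^{-\tilde\sigma_2t}U_2(t)-\varsigma|\le C\eps,\qquad\|U(t)-U_2(t)e_2\|\le C\eps e^{10t}.
\end{equation}
In particular, $\sign\tilde c_2=\varsigma$ if $\eps$ is small.

\medskip\noindent\emph{The odd part.} The function $z$ satisfies \eqref{duhamel} with $F=\eps bz+\zeta$, where
$$b(x,t)=\int_0^1h_0'\big(\theta U(x,t)+(1-\theta)U(\pi-x,t)\big)\,d\theta,\qquad|\zeta|\le\frac{\sup|r|}{|c_i|e^{\sigma_it_R}}\le\eps^2 .$$
We have $|b|\le C$. The argument of $h_0'$ equals $U_2(t)\cos2x+O(e^{10t})$. By \eqref{U}, $b$ vanishes unless $|\cos2x|\le Ce^{-13t}$, and so
\begin{equation}\label{b}
\|b(t)\|_{L^1}\le Ce^{-13t}.
\end{equation}
Let $A(t)=\sup_{s\le t}e^{-10s}\|z(s)\|$. Lemma \ref{linear}(i), applied to the odd modes, gives $A\le2+C\eps A+C\eps^2$. Hence $A\le3$ for small $\eps$. The same lemma then yields
\begin{equation}\label{z}
\|z(t)-e^{\tilde\sigma_it}e_i\|\le C\eps e^{10t}.
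\end{equation}

\medskip\noindent\emph{The new coefficient.} The limit $d=\lim_{t\to\infty}e^{-\tilde\sigma_jt}z_j(t)$ is a positive multiple of $\tilde c_j/c_i$. As $|z_j(0)|\le\eps^2$, formula \eqref{duhamel} gives
$$\frac d\eps=\frac{2j^2}\pi\int_0^\infty e^{-\tilde\sigma_jt}\int_0^\pi b\,z\cos jx\,dx\,dt+O(\eps).$$
By \eqref{b} and the bound on $A$, the integrand in $t$ is at most $Ce^{-11t}$ in absolute value. Moreover $\tilde\sigma_2=24+O(\eps)$ and $\tilde\sigma_i-\tilde\sigma_j=O(\eps)$. So, by \eqref{U} and \eqref{z}, on each bounded time interval this integrand equals
$$\int_0^\pi h_0'(\varsigma e^{24t}\cos2x)\cos x\cos3x\,dx+O(\eps),$$
with a constant that depends only on $h$ and on the interval. Consequently
$$\frac d\eps\to\frac{j^2}{12\pi}J_\varsigma(h)\qquad\text{as }\eps\to0,$$
at a rate that depends only on $h$. This proves the proposition.\qed

\section{Appendix: Proof of Proposition \ref{step2}}\label{appB}

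Now $C$ denotes constants that depend only on $n$ and $h$, and we keep the notation \eqref{split}. Let $i$ and $j$ be the modes of $Z$ with the second largest rate for $\lambda$ and $\tilde\lambda$, respectively. Put $\omega=\tilde\sigma_{n-1}+\tilde\sigma_j$. This is the largest of the sums $\tilde\sigma_k+\tilde\sigma_l$ over distinct modes of $Z$, and it is attained only by the pair $\{n-1,j\}$.

\medskip\noindent\emph{The rescaled solution.} By Lemmas \ref{base} and \ref{coef}, $u=c_ne^{\sigma_nt}e_n+O(1)$ in the norm $\|\cdot\|_*$, with $c_n>0$. Define $t_R$ by $c_ne^{\sigma_nt_R}=R$. Up to time $t_R$ the modification has no effect on $u$, $v$, $w$. The function $U(t)=\tilde u(t_R+t)/R$ satisfies \eqref{duhamel} with $|F|\le C\eps$, and $\|U(0)-e_n\|_*\le\eps$ for large $R$. Formula \eqref{duhamel} for $k=n$ and Lemma \ref{linear}(ii) for $k=2n,3n,\dots$ give
\begin{equation}\label{U2}
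\|e^{-\tilde\sigma_nt}U(t)-e_n\|_{C^1}\le C\eps,\qquad t\ge0 .
\end{equation}
The zeros of $e_n$ are simple and $\tilde\sigma_n\ge1$. So for small $\eps$ and every $y>0$, the set where $|U(t)|\le y$ has measure at most $Cye^{-t}$. Put
$$b=\tilde g'(RU)-\tilde\lambda=\eps h_0'(U)+r'(RU).$$
As $h_0'$ and $r'$ have compact support, for large $R$ we obtain
\begin{equation}\label{b2}
\|r'(RU(t))\|_{L^1}\le\eps^2e^{-t},\qquad\|b(t)\|_{L^1}\le C\eps e^{-t}.
\end{equation}

\medskip\noindent\emph{The array.} With $d$ from \eqref{sign}, let
$$W(t)=\frac{e^{-\omega t}\,\tilde\Omega(t_R+t)}{d\,e^{(\sigma_{n-1}+\sigma_i)t_R}},$$
so that $\|W(0)-\Omega^i\|\le\eps^2$ for large $R$. Put $b_{k\alpha}=\frac2\pi\int be_ke_\alpha$, and note that $|b_{k\alpha}|\le\|b\|_{L^1}$. The linearized equation gives
\begin{equation}\label{W}
W_{kl}'=(\tilde\sigma_k+\tilde\sigma_l-\omega)W_{kl}+k^2\sum_\alpha b_{k\alpha}W_{\alpha l}+l^2\sum_\alpha b_{l\alpha}W_{k\alpha},
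\end{equation}
where all indices are modes of $Z$ and $W_{kk}=0$. We also have
\begin{equation}\label{kernel}
\sup_l\sum_{k\ne l}k^2e^{(\tilde\sigma_k+\tilde\sigma_l-\omega)t}\le C(1+t^{-3/4}).
\end{equation}
Indeed, the three terms with $k\le n+1$ are bounded. For $k\geq2n-1$ we have $\tilde\sigma_l\le\omega$ and $\tilde\sigma_k\le-k^4/2$. By variation of constants and \eqref{b2},
$$\|W(t)-e^{(\tilde\sigma_i-\tilde\sigma_j)t}\Omega^i\|\le\eps^2+C\eps\int_0^t\big(1+(t-s)^{-3/4}\big)e^{-s}\|W(s)\|\,ds .$$
Since $\tilde\sigma_i\le\tilde\sigma_j$, for small $\eps$ this shows first that $\|W\|\leq C$, and then that
\begin{equation}\label{W2}
\|W(t)-e^{(\tilde\sigma_i-\tilde\sigma_j)t}\Omega^i\|\le C\eps .
\end{equation}

\medskip\noindent\emph{The new sign.} If the pair $\{n-1,j\}$ is omitted, the left side of \eqref{kernel} decays exponentially as $t\to\infty$. The corresponding part of $W$ therefore tends to zero. By \eqref{W} and \eqref{b2}, $W_{n-1,j}$ has a limit $\tilde d$. Thus $W(t)\to\tilde d\,\Omega^j$.

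In case (i) we have $i=j$, and \eqref{W2} gives $\tilde d=1+O(\eps)>0$.

In case (ii) we have $i\neq j$. Integrate \eqref{W} for $(k,l)=(n-1,j)$, and use \eqref{b2} and \eqref{W2}. We find
$$\frac{\tilde d}\eps=\frac{2j^2}\pi\int_0^\infty e^{(\tilde\sigma_i-\tilde\sigma_j)t}\int_0^\pi h_0'(U)\cos x\,\cos(n+1)x\,dx\,dt+O(\eps).$$
The integrand in $t$ is $O(e^{-t})$, and $\tilde\lambda=\lambda_*+O(\eps)$. So \eqref{U2} and dominated convergence give
$$\frac{\tilde d}\eps\to\frac{2j^2}{\pi\,\sigma_n(\lambda_*)}J_n(h)\qquad\text{as }\eps\to0,$$
at a rate that depends only on $n$ and $h$. This proves the proposition.\qed

\end{document}
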